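\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of Hutchcroft's characterisation of the anchored isoperimetric dimension of percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchcroft (\emph{Electron.\ J.\ Probab.\ 2023}) showed that, for supercritical percolation on a transitive graph, the anchored isoperimetric dimension of the infinite clusters is determined by each of three quantities: the probability that a set is cut off from infinity, the expected number of its boundary edges that lead to infinity, and the volume tail of finite clusters. We give a short proof of his theorem, including its assertions for bounded degree graphs, using only independence, union bounds and Jensen's inequality. The main step is an exponential moment inequality for finite clusters, which holds because a certain family of events is disjoint.
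\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $G=(V,E)$ is an infinite, connected graph with degrees at most $\Delta<\infty$. \textbf{Bernoulli bond percolation} with parameter $p$ is the random subgraph $G_p$ in which the edges are independently \textbf{open} (present) with probability $p$ and \textbf{closed} (absent) otherwise. Its components are called \textbf{clusters}. We write $K_v$ for the vertex set of the cluster of $v$, and $K_S=\bigcup_{v\in S}K_v$. The \textbf{critical probability} $p_c$ is the infimum of those $p$ for which an infinite cluster exists almost surely. The graph is \textbf{transitive} if its automorphism group acts transitively on $V$.

A basic problem about the supercritical phase is to decide how much of the isoperimetry of $G$ survives in the infinite clusters. Long bare paths in the clusters rule out an inequality valid for all finite sets, so Benjamini, Lyons, and Schramm \cite{BLS} proposed to test only connected sets containing a fixed root. An infinite connected graph $H$ satisfies an \textbf{anchored $d$-dimensional isoperimetric inequality} if for every vertex $v$ (equivalently, for one vertex) there is $c(v)>0$ such that
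\[
|\partial_H W|\ \geq\ c(v)\Bigl(\sum_{w\in W}\deg_H(w)\Bigr)^{(d-1)/d}
\qquad\text{for all finite connected $W\ni v$,}
\]
where $\partial_HW$ is the set of edges of $H$ with exactly one endpoint in $W$. The supremum of such $d$ is the \textbf{anchored isoperimetric dimension} of $H$. For subgraphs of $G$ the sum of degrees lies between $|W|$ and $\Delta|W|$, so we may and will replace it by $|W|$. Dimension greater than $2$ implies transience \cite{Thomassen}. Anchored inequalities for percolation clusters were proved by Chen, Peres, and Pete \cite{CP} on nonamenable graphs for large $p$, and for all $p>p_c$ by Pete \cite{Pete} on $\Z^d$ and by Hermon and Hutchcroft \cite{HH} on nonamenable transitive graphs.

This note is about a theorem of Hutchcroft \cite{H} that expresses the dimension of the clusters in three other ways. For a finite set $S\subseteq V$, write $\partial S=\partial_GS$, and let $e^+$ be the endpoint of $e\in\partial S$ that lies outside $S$. We write $S\nleftrightarrow\infty$ if $K_S$ is finite, and $x\leftrightarrow\infty$ off $S$ if some infinite self-avoiding open path starts at $x$ and avoids $S$. Define
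\[
T_p(S)=\{e\in\partial S: e^+\leftrightarrow\infty\text{ off $S$ in $G_p$}\},
\qquad
\Psi_p(S)=\E|T_p(S)|=\sum_{e\in\partial S}\P_p(e^+\leftrightarrow\infty\text{ off }S).
\]

\begin{theorem}[Hutchcroft]\label{thm:main}
Let $G$ be an infinite, connected graph of bounded degree, let $0\le p_0<1$, and let $d\in(1,\infty]$. Consider the following statements. In each of the first three, the inequality is required to hold for every $p\in(p_0,1]$ and $d'\in(1,d)$, with some constant $c=c(p,d')>0$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\P_p(S\nleftrightarrow\infty)\leq\exp\bigl[-c|S|^{(d'-1)/d'}\bigr]$ for all finite, non-empty $S\subseteq V$.
\item $\Psi_p(S)\geq c|S|^{(d'-1)/d'}$ for all finite, non-empty $S\subseteq V$.
\item $\P_p(n\leq|K_v|<\infty)\leq\exp\bigl[-cn^{(d'-1)/d'}\bigr]$ for all $v\in V$ and $n\geq1$.
\item For every $p\in(p_0,1]$, almost surely all infinite clusters of $G_p$ have anchored isoperimetric dimension at least $d$.
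\end{enumerate}
Then \emph{(i)}, \emph{(ii)} and \emph{(iii)} are equivalent, and they imply \emph{(iv)}. If $G$ is transitive and $p_0\geq p_c$, then all four statements are equivalent.
\end{theorem}

\begin{remark}
Locally finite transitive graphs have bounded degree, so this contains all of \cite[Theorem 1.1]{H}. The implication (iii) $\Rightarrow$ (ii) is stated there only for transitive graphs. We obtain it in general, and use it to cover the endpoint $p=1$ in (iv).
\end{remark}

Two recent papers determine when these statements hold on a transitive graph. Diskin, Easo, Ramanan Radhakrishnan, Sudakov, and Tassion \cite{DERST} proved that for every $p>p_c$ the probabilities in (i) and (iii) decay exponentially in the isoperimetric profile of $G$. Building on this, Diskin, Lichev, Ramanan Radhakrishnan, Sudakov, and Verhoeven \cite{DLRSV} proved that the infinite clusters inherit that profile, in the anchored sense, up to a constant. These theorems are deeper than Theorem~\ref{thm:main}, but they are stated for transitive graphs and rest on a considerably longer exploration argument. We do not use them.

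\medskip\noindent
\textbf{About the proof.}
In \cite{H}, the implication (i) $\Rightarrow$ (ii) uses an inequality of Aizenman, Chayes, Chayes, Fr\"ohlich, and Russo \cite{ACCFR} together with Menger's theorem. The converse is proved by integrating a differential inequality obtained from Russo's formula. The implication (ii) $\Rightarrow$ (iii) uses a spatial Markov property for the union of the infinite clusters, a cluster repulsion inequality, and a reverse Markov inequality. The last argument is streamlined in \cite[Section~2]{DERST}, where the cluster is grown from a set so that disconnection and volume are treated together. That version still conditions on the infinite clusters and compares upper and lower bounds for an auxiliary event, and its input is a lower bound on the probability that $|T_p(S)|$ is large.

We replace all three arguments by Section~\ref{sec:moment}. There we fix a \emph{deterministic} set $W$ and integrate out its boundary edges. This produces a term of the form $\E[t^{|T_p(W)|}]$, which Jensen's inequality bounds below by $t^{\Psi_p(W)}$. Taking $t<1$ gives (i) $\Rightarrow$ (ii). Taking $t>1$ and summing over $W$ gives (ii) $\Rightarrow$ (i) and (ii) $\Rightarrow$ (iii) at once. Nothing about $|T_p(W)|$ is needed beyond its mean, and we never condition on an infinite cluster. Section~\ref{sec:iso} gives shortened forms of the two remaining arguments of \cite{H}, and Section~\ref{sec:proof} assembles the proof. No result of the cited papers is used in it.

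\section{An exponential moment inequality}\label{sec:moment}

The following proposition is the main step. It says that the clusters at parameter $q$ are unlikely to be finite sets on which $\Psi_p$ is large, for any $p<q$.

\begin{prop}\label{prop:moment}
Let $0<p<q<1$ and $t=(1-p)/(1-q)$. For every finite, non-empty $S\subseteq V$,
\[
\sum_{W\supseteq S\text{ finite}}\P_q(K_S=W)\,t^{\Psi_p(W)}\leq1.
\]
\end{prop}

The idea of looking at the $q$-cluster in the complement of the infinite $p$-clusters comes from Hutchcroft's sprinkled repulsion inequality \cite[Proposition 2.1]{H}, and that of starting from a set appears in \cite[Section 2]{DERST}. The gain here comes from keeping an exponential moment where those papers pass to a tail bound.

\begin{corollary}\label{cor:tail}
Let $0<p<q<1$ and $c,\alpha>0$. If $\Psi_p(W)\geq c|W|^\alpha$ for all finite, non-empty $W$, then for all finite, non-empty $S$ and all $n\geq1$,
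\[
\P_q(n\leq|K_S|<\infty)\leq\Bigl(\frac{1-q}{1-p}\Bigr)^{cn^\alpha}.
\]
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:tail} given Proposition~\ref{prop:moment}]
Keep only the terms with $|W|\geq n$. For these, $t^{\Psi_p(W)}\geq t^{cn^\alpha}$ since $t>1$.
\end{proof}

We couple all parameters by giving the edges independent uniform labels $U_e\in[0,1]$ and calling $e$ \textbf{$p$-open} if $U_e\leq p$ and \textbf{$p$-closed} otherwise. Given a finite set $W$, call an edge \textbf{inner}, \textbf{boundary} or \textbf{outer} according to whether it has two, one or no endpoints in $W$. The three classes carry independent labels, and $T_p(W)$ depends only on the outer labels. Recall also that, by local finiteness, $K_v$ is infinite exactly when an infinite self-avoiding open path starts at $v$.

\begin{lemma}\label{lem:exit}
Let $0<p<1$ and let $W\subseteq V$ be finite. Every infinite self-avoiding $p$-open path starting in $W$ uses an edge of $T_p(W)$, and
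\begin{equation}\label{eq:jensen}
\P_p(W\nleftrightarrow\infty)=\E\bigl[(1-p)^{|T_p(W)|}\bigr]\geq(1-p)^{\Psi_p(W)}.
\end{equation}
\end{lemma}

The equality in \eqref{eq:jensen} is a standard ingredient of sprinkling arguments; see \cite{GM} or the proof of \cite[Lemma 4.3]{DERST}.

\begin{proof}
The edge by which the path leaves $W$ for the last time belongs to $T_p(W)$. Conversely, any $p$-open edge of $T_p(W)$ connects $W$ to infinity. Thus $W\nleftrightarrow\infty$ if and only if all edges of $T_p(W)$ are $p$-closed. Conditioning on the outer labels gives the equality, and the inequality is Jensen's.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
For each finite $W\supseteq S$, let $A_W$ be the event that
\begin{enumerate}[label=(\alph*),nosep]
\item every vertex of $W$ is joined to $S$ by a $q$-open path inside $W$;
\item every edge of $T_p(W)$ is $p$-closed; and
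\item every edge of $\partial W\setminus T_p(W)$ is $q$-closed.
\end{enumerate}
Condition (a) depends only on the inner labels, and $\P_q(K_S=W)=\P(\text{(a) holds})\,(1-q)^{|\partial W|}$. Conditioning on the outer labels and then applying Jensen's inequality, we get
\begin{align*}
\P(A_W)&=\P(\text{(a) holds})\;\E\bigl[(1-p)^{|T_p(W)|}(1-q)^{|\partial W|-|T_p(W)|}\bigr]\\
&=\P_q(K_S=W)\,\E\bigl[t^{|T_p(W)|}\bigr]\ \geq\ \P_q(K_S=W)\,t^{\Psi_p(W)}.
\end{align*}
It remains to show that the events $A_W$ are disjoint. Let $I$ be the set of vertices in infinite clusters of $G_p$, and suppose that $A_W$ occurs. By (b) and Lemma~\ref{lem:exit}, $W$ does not meet $I$. By (c), every $q$-open edge leaving $W$ lies in $T_p(W)$, and so ends in $I$. Together with (a), this shows that $W$ is exactly the set of vertices that can be reached from $S$ by a $q$-open path avoiding $I$. That set is determined by the labels, so at most one $A_W$ occurs.
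\end{proof}

\section{Passing to and from isoperimetry}\label{sec:iso}

Fix $0<p<1$. Call $W$ \textbf{$p$-connected} if it induces a connected subgraph of $G_p$, and let $\partial_pW$ be the set of $p$-open edges of $\partial W$. For $0<\alpha<1$ define the random variable
\[
h_\alpha(v)=\inf\Bigl\{\frac{|\partial_pW|}{|W|^\alpha}: W\ni v\text{ finite and $p$-connected}\Bigr\}\in[0,\Delta].
\]
It vanishes when $K_v$ is finite. An infinite cluster has anchored isoperimetric dimension at least $d$ if and only if $h_\alpha(v)>0$ for all its vertices $v$ and all $\alpha\in(0,1-1/d)$.

The first proposition is Pete's union bound \cite[Appendix A]{CP}, which is also the basis of \cite[Proposition 3.1]{H}. Since we are allowed to lower the exponent, a crude count suffices.

\begin{prop}\label{prop:union}
Let $0<\beta<\alpha<1$ and $c>0$, and suppose that $\P_p(|K_v|=n)\leq e^{-cn^\alpha}$ for all $v\in V$ and $n\geq1$. Then there is a sequence $\eps_k\to0$ such that
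\[
\P\bigl(|K_v|=\infty\text{ and }h_\beta(v)<1/k\bigr)\leq\eps_k\qquad\text{for all $v\in V$ and $k\geq1$.}
\]
\end{prop}

\begin{proof}
Call $W$ \emph{bad} if it is $p$-connected and $|\partial_pW|\leq|W|^\beta$. Fix $W\ni v$ with $|W|=n$. The set $\partial W$ has at most $(\Delta n+1)^{n^\beta}$ subsets of size at most $n^\beta$, and each of them equals $\partial_pW$ with probability at most $(1-p)^{|\partial W|-n^\beta}$. Since inner and boundary edges are independent,
\[
\P(W\text{ is bad})\leq\Bigl(\frac{\Delta n+1}{1-p}\Bigr)^{n^\beta}\P(W\text{ is $p$-connected})\,(1-p)^{|\partial W|}
=\Bigl(\frac{\Delta n+1}{1-p}\Bigr)^{n^\beta}\P_p(K_v=W).
\]
Summing over $W$, the probability that $v$ lies in a bad set of size greater than $k$ is at most
\[
\eps_k:=\sum_{n>k}\Bigl(\frac{\Delta n+1}{1-p}\Bigr)^{n^\beta}e^{-cn^\alpha},
\]
which tends to $0$ because $\beta<\alpha$. Finally, if $K_v$ is infinite and $h_\beta(v)<1/k$, then some finite $p$-connected $W\ni v$ satisfies $1\leq|\partial_pW|<|W|^\beta/k$. This set is bad and has size greater than $k$.
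\end{proof}

The second proposition goes in the opposite direction. It is the hull argument of \cite[Section 4]{H}, arranged to give a linear inequality of which we can simply take expectations.

\begin{prop}\label{prop:hull}
For every $0<\alpha<1$ and every finite, non-empty $S\subseteq V$,
\[
\Psi_p(S)\geq\tfrac12|S|^\alpha\inf_{v\in V}\E\,h_\alpha(v).
\]
\end{prop}

\begin{proof}
Delete the edges of $T_p(S)$ from $G_p$, and let $W_1,\dots,W_r$ be the components of the resulting graph that meet $S$. They are $p$-connected, they are finite by Lemma~\ref{lem:exit}, and $\partial_pW_i\subseteq T_p(S)$ for each $i$. Using $W_i$ in the definition of $h_\alpha(v)$ for each $v\in S\cap W_i$ gives
\[
\sum_{v\in S\cap W_i}h_\alpha(v)\leq\frac{|S\cap W_i|}{|W_i|^\alpha}\,|\partial_pW_i|\leq|S|^{1-\alpha}|\partial_pW_i|.
\]
An edge lies in the boundary of at most two components, so summing over $i$ yields $\sum_{v\in S}h_\alpha(v)\leq2|S|^{1-\alpha}|T_p(S)|$. Now take expectations.
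\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $d'$ ranges over $(1,d)$, the exponent $\alpha=(d'-1)/d'$ ranges over the interval $J=(0,1-1/d)$. At $p=1$ the bounds (i) and (iii) are trivial, and (ii) follows from the case $p<1$ because $\Psi_p$ is increasing in $p$. So in proving (i)--(iii) we need only consider parameters in $(p_0,1)$.

\medskip\noindent
\textbf{(i) $\Rightarrow$ (ii):} By \eqref{eq:jensen} we have $(1-p)^{\Psi_p(S)}\leq e^{-c|S|^\alpha}$. Take logarithms.

\medskip\noindent
\textbf{(ii) $\Rightarrow$ (i) and (iii):} Given $q\in(p_0,1)$, pick $p\in(p_0,q)$ and apply Corollary~\ref{cor:tail}. Taking $n=|S|$ gives (i) at parameter $q$, and taking $S=\{v\}$ gives (iii).

\medskip\noindent
\textbf{(iii) $\Rightarrow$ (ii):} Fix $p\in(p_0,1)$ and $\beta\in J$. Pick $\alpha\in J$ with $\alpha>\beta$, and let $c$ be the corresponding constant in (iii). The case $n=1$ of (iii) gives $\P_p(|K_v|=\infty)\geq1-e^{-c}$, so Proposition~\ref{prop:union} gives
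\[
\E\,h_\beta(v)\geq\frac{1-e^{-c}-\eps_k}{k}\qquad\text{for all $v\in V$ and $k\geq1$.}
\]
The right side is positive for large $k$ and does not depend on $v$. Apply Proposition~\ref{prop:hull}.

\medskip\noindent
\textbf{(iii) $\Rightarrow$ (iv):} Let $p\in(p_0,1)$. Sending $k\to\infty$ in Proposition~\ref{prop:union} shows that, almost surely, $h_\beta(v)>0$ for every $v$ in an infinite cluster and every rational $\beta\in J$. As $h_\beta(v)$ is non-increasing in $\beta$, this proves (iv) for $p<1$. For $p=1$ the only cluster is $G$ itself, and (ii), which we have just deduced from (iii), gives $|\partial W|\geq\Psi_1(W)\geq c|W|^\alpha$ for all finite $W$.

\medskip\noindent
\textbf{(iv) $\Rightarrow$ (ii), when $G$ is transitive and $p_0\geq p_c$:} Fix $p\in(p_0,1)$ and $\alpha\in J$. Since $p>p_c$, the cluster $K_v$ is infinite with positive probability, and by (iv) we have $h_\alpha(v)>0$ almost surely on that event. Hence $\E\,h_\alpha(v)>0$. By transitivity this number does not depend on $v$, and Proposition~\ref{prop:hull} finishes the proof.
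\end{proof}

\begin{remark}
The exponent is lowered only in Proposition~\ref{prop:union}. The same count allows the threshold $n^\beta$ to be replaced by $\delta n^\alpha/\log(n+1)$ for small $\delta>0$, which recovers the logarithmic loss noted in \cite[Remark 1.2]{H}. For transitive graphs, \cite{DLRSV} avoids the logarithm by a more refined count.
\end{remark}

\begin{remark}
Without transitivity, it matters that (iii) is required at every vertex with the same constant. Attach an infinite ray to the origin $o$ of $\Z^3$. By \cite{GM,KZ}, the bound in (iii) holds at $v=o$ with $d'=3$ for all $p>p_c(\Z^3)$. Yet the graph satisfies no anchored inequality of dimension greater than $1$, so (iv) fails at $p=1$.
\end{remark}

\end{document}
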